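\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Isolated points in the level sets of Gaussian processes\\ with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which continuous Gaussian processes with stationary increments have level sets without isolated points. For a nondifferentiable process with variogram $\sigma^2$, a level set is almost surely perfect if and only if $\int_0(4-\sigma^2(2t)/\sigma^2(t))^{3/2}\dd t/t=\infty$. No regularity of the variogram or of the spectral measure is assumed. In particular, isolated points can occur in the presence of a square integrable local time. The same test decides whether the harmonic measures on the two sides of the graph are mutually singular.
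\end{abstract}

\section{Introduction}

Level crossings are one of the oldest topics in the theory of Gaussian processes; \citet{kratz} gives a survey. If a nonconstant stationary Gaussian process is differentiable in mean square, Rice's formula shows that it takes a given value finitely many times in a bounded interval. If it is only continuous, the mean number of crossings is infinite, as was shown by \citet{ito} and \citet{ylvisaker}. The usual picture in the second case is the zero set of Brownian motion, which by a theorem of L\'evy has no isolated point. The proof applies the strong Markov property at a hitting time; see \citet[Theorem~2.28]{mp}.

Without the Markov property, most of the work has concerned the size of the level sets. Write $\sigma^2(t)$ for the variance of an increment of length $t$. \citet{berman} obtained a square integrable local time when $1/\sigma$ is integrable at the origin, and \citet{klein} showed that the level sets are then infinite with positive probability. \citet{orey} studied their Hausdorff dimension. This line of work is surveyed by \citet{gh}. Less is known about isolated points. \citet{peyre} proved that fractional Brownian motion oscillates on both sides of its current value immediately after every stopping time, which excludes them for that process. \citet{abpr} showed that a rough deterministic drift can create isolated zeros for Brownian motion.

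This leaves open the question of how far L\'evy's theorem extends. Which Gaussian processes return to a level immediately after hitting it? Is it enough to be nondifferentiable, or to have a local time? Local times do not settle the matter, since they ignore null sets of times, and Rice's formula gives an infinite answer. To our knowledge, no general criterion has been proved or conjectured.

We answer the question for all continuous Gaussian processes with stationary increments. In Section~\ref{sec:level} we relate isolated points to vertical tangents of the graph and state the main result, Theorem~\ref{thm:main}: the level sets of a nondifferentiable process are almost surely perfect exactly when
\[
\int_0\Big(4-\frac{\sigma^2(2t)}{\sigma^2(t)}\Big)^{3/2}\frac{\dd t}{t}=\infty\;.
\]
Neither of the two conditions suggested above is sufficient. We deduce in Corollary~\ref{cor:growth} a sufficient condition on the size of $\sigma$ with a sharp exponent, and in Corollary~\ref{cor:harmonic} a criterion for the singularity of the harmonic measures on the two sides of the graph.

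Section~\ref{sec:tangents} contains the study of vertical tangents. We reveal the process in order of increasing frequency, so that its slope at a fixed time performs a Brownian motion. At a typical crossing of a level the slope becomes a three-dimensional Bessel process. A crossing may split when its slope is comparable to that of the next band of frequencies, and the test decides whether this happens infinitely often. Several ingredients come from elsewhere. Slopes were treated as martingales in the Zygmund class by \citet{ap}, and a deterministic precedent for the convergent case is the theorem of \citet{buczolich} that almost every level set of the Takagi function is finite. The Brownian motion produced by a sharp frequency cutoff is used in cosmology by \citet{bcek}. The Bessel change of measure is standard for critical multiplicative chaos, see \citet{drsv}, and our estimate for the Bessel process is a discrete relative of the escape test of \citet{de}.

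\section{Level sets of Gaussian processes}\label{sec:level}

\subsection{Framework}

Throughout, $X=\{X(t),t\in\R\}$ is a real centred Gaussian process with continuous paths and stationary increments, so that $\E[(X(t)-X(t'))^2]=\sigma^2(t-t')$. Nothing more is required of $X(0)$. Thus both stationary processes and processes started at zero are included. The variogram can be written as
\begin{equation}\label{eq:spectral}
\sigma^2(t)=\int_{[0,\infty)}\frac{4\sin^2(\lambda t/2)}{\lambda^2}\,\mu(\mathrm d\lambda)\;,\qquad \int\frac{\mu(\mathrm d\lambda)}{1+\lambda^2}<\infty\;,
\end{equation}
where the first integrand equals $t^2$ at $\lambda=0$. For a stationary process, $\mu$ is $\lambda^2$ times the one-sided spectral measure. For $n\ge0$ we set
\[
v_n=\mu([0,2^n))\;,\qquad s_n=\sqrt{v_{n+1}-v_n}\;,\qquad q_n=s_n^2/v_{n+1}\;,
\]
with $0/0=0$.

As $t\to0$, the ratio $\sigma^2(t)/t^2$ tends to the total mass of $\mu$. We call $X$ \emph{nondifferentiable} if this mass is infinite. The difference quotients at a fixed time then tend to infinity in absolute value in probability. By Fubini's theorem, almost every path has a finite derivative only on a null set of times.

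Lebesgue measure is denoted by $\Leb$. The letters $c,C$ stand for positive constants that may change from line to line. They are numerical unless otherwise stated.

\subsection{Isolated points and vertical tangents}

\begin{definition}
Let $f$ be continuous on an open interval $I$ and let $J=[t_-,t_+]\subset I$. A number $y$ is a \emph{simple level} of $f$ on $J$ if there is $\tau\in(t_-,t_+)$ such that $f<y$ on $[t_-,\tau)$ and $f>y$ on $(\tau,t_+]$. The function $f$ is \emph{steep} on $I$ if the set
\[
\{f(t):t\in I,\ f'(t)=+\infty\text{ or }f'(t)=-\infty\}
\]
is not Lebesgue null.
\end{definition}

The next lemma is in the spirit of \citet[Chapter~IX]{saks}. We include a proof since we need its last assertion.

\begin{lemma}\label{lem:steep}
Let $f$ be continuous on an open interval $I$ and have a finite derivative only on a null set. The following are equivalent.
\begin{enumerate}
\item[(a)] The set of $y$ such that $\{f=y\}$ has an isolated point has positive measure.
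\item[(b)] For some compact interval $J\subset I$ with rational endpoints, the simple levels of $f$ or of $-f$ on $J$ form a set of positive measure.
\item[(c)] The function $f$ is steep on $I$.
\end{enumerate}
If $\varphi,\psi\in C^1(I)$ and $\varphi$ does not vanish, then $\varphi f+\psi$ is steep if and only if $f$ is.
\end{lemma}

\begin{proof}
The sets in (a) and (b) are Borel, jointly in $(f,y)$, since they can be described through the first and last solutions of $f=y$ in rational intervals. Clearly (c) implies (a). An isolated solution of $f=y$ is a strict local extremum, or else makes $y$ a simple level of $f$, or $-y$ a simple level of $-f$, on a rational interval. Strict local extrema are countable, so (a) implies (b).

Assume (b), say for $f$, and let $L$ be the set of simple levels on $J$. We show that $\varphi f+\psi$ is steep, which proves the remaining claims. We use the following fact: a function with a finite nonzero derivative at every point of a set that is not null maps it to a set that is not null. Indeed, the set is a countable union of pieces on which the function has a Lipschitz inverse.

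For $f(t_-)<y<f(t_+)$ let $\tau(y)$ be the first solution of $f=y$ in $J$. The function $\tau$ is increasing, so almost every $y\in L$ is a density point of $L$ at which $\tau'(y)$ exists and is finite. Fix such a $y$ and let $t\to\tau(y)$. We can choose $y_1<f(t)<y_2$ in $L$ with $(y_i-y)/(f(t)-y)\to1$. Then $\tau(y_1)<t<\tau(y_2)$, and therefore
\[
0<\frac{t-\tau(y)}{f(t)-y}\longrightarrow\tau'(y)\;.
\]
Thus $f'(\tau(y))=1/\tau'(y)\in(0,+\infty]$. The fact above, applied to $\tau$, and the hypothesis on $f$ force $\tau'(y)=0$ for almost every $y\in L$. For these $y$, the function $\varphi f+\psi$ has an infinite derivative at $\tau(y)$. Its value there is $\varphi(\tau(y))y+\psi(\tau(y))$, whose derivative in $y$ is $\varphi(\tau(y))\ne0$. A second application of the fact concludes the proof.
\end{proof}

\subsection{The integral test}

Take $\delta>0$ such that $\sigma>0$ on $(0,\delta]$ and consider the condition
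\begin{equation}\label{eq:test}
\int_0^\delta\Big(4-\frac{\sigma^2(2t)}{\sigma^2(t)}\Big)^{3/2}\frac{\dd t}{t}<\infty\;.
\end{equation}
The expression in brackets equals $2-2\rho(t)$, where $\rho(t)$ is the correlation of two adjacent increments of length $t$. By Lemma~\ref{lem:forms}, condition \eqref{eq:test} is equivalent to
\begin{equation}\label{eq:series}
\sum_{n\ge0}q_n^{3/2}<\infty\;.
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ be nondifferentiable. Let $I$ be an open interval on which the variance of $X$ does not vanish, let $u\in C^1(I)$, and put $\mathcal Z=\{t\in I:X(t)=u(t)\}$.
\begin{enumerate}
\item[(i)] If \eqref{eq:test} fails, then almost surely $\mathcal Z$ has no isolated point and $X$ is not steep on $\R$.
\item[(ii)] If \eqref{eq:test} holds, then $\mathcal Z$ has an isolated point with positive probability, and almost surely $X$ is steep on every open interval.
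\end{enumerate}
\end{theorem}

Every isolated point of $\mathcal Z$ is the first hitting time of $u$ after some rational time. Hence (i) says that the process returns to $u$ immediately after hitting it. In (ii) one cannot ask for probability one, since $\mathcal Z$ may be empty.

\begin{remark}
If $X$ is stationary and $\mu$ is finite and nonzero, then \eqref{eq:series} holds. By Rice's formula, each level set is then locally finite, and it is nonempty with positive probability. So the criterion for isolated points is valid for every nonconstant continuous stationary Gaussian process.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions on steepness are Propositions~\ref{prop:conv} and~\ref{prop:div} below. We deduce from them the assertions on $\mathcal Z$.

Let $\mathcal H$ be the closed linear span of $X$ in $L^2$ and $\mathcal H_0$ that of its increments. The variables $\int\chi'(x)X(x)\dd x$, $\chi\in C_c^\infty(\R)$, are dense in $\mathcal H_0$. The covariance of such a variable with $X(t)$ equals $-\frac12\int\chi'(x)\sigma^2(t-x)\dd x$ up to an additive constant, so it is smooth in $t$. A variable orthogonal to $\mathcal H_0$ has constant covariance with $X(t)$. Consequently, for each $t_0\in I$ there is a standard normal $Z\in\mathcal H$ such that $\varphi(t)=\E[ZX(t)]$ is smooth and does not vanish on an open interval $I_0\subset I$ containing $t_0$.

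On $I_0$ define
\[
F=\frac{u-(X-Z\varphi)}{\varphi}\;.
\]
This process is independent of $Z$, and $\mathcal Z\cap I_0=\{F=Z\}$. Since $Z$ has a positive density, $\mathcal Z\cap I_0$ has an isolated point with positive probability if and only if $F$ has property (a) of Lemma~\ref{lem:steep} with positive probability. By the same lemma, almost surely $F$ has this property if and only if $X$ is steep on $I_0$. Countably many intervals $I_0$ cover $I$, and the theorem follows.
\end{proof}

\subsection{Consequences and examples}

\begin{corollary}\label{cor:growth}
The conclusions of Theorem~\ref{thm:main}(i) hold whenever
\[
\limsup_{t\downarrow0}\frac{\log(\sigma(t)/t)}{(\log(1/t))^{1/3}}>0\;.
\]
\end{corollary}

\begin{proof}
The hypothesis makes $X$ nondifferentiable. Suppose that \eqref{eq:series} holds. Since $v_{n+1}/v_n=(1-q_n)^{-1}\to1$, H\"older's inequality applied to the tail of the series gives $\log v_n=o(n^{1/3})$. For $2^{-n-1}\le t\le2^{-n}$, formula \eqref{eq:spectral} gives $\sigma^2(t)/t^2\le C\sum_{m\ge n}4^{n-m}v_m=O(v_n)$. This contradicts the hypothesis.
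\end{proof}

\begin{remark}
The exponent $1/3$ is sharp. Let $\mu([0,\lambda))=\exp((\log\lambda)^\gamma)$ for large $\lambda$, with $0<\gamma<1$. Then $q_n$ is of order $n^{\gamma-1}$, so isolated points occur exactly when $\gamma<1/3$. For every $\gamma$ the function $1/\sigma$ is integrable at zero, so all these processes have a square integrable local time.

For the Mat\'ern spectral density $(1+\lambda^2)^{-\theta-1/2}$, the sequence $q_n$ has a positive limit if $0<\theta<1$ and is of order $1/n$ if $\theta=1$. The process with $\theta=1$ is thus nondifferentiable and has isolated zeros.
\end{remark}

\begin{remark}
The asymptotic behaviour of $\sigma$ does not determine the answer. Let $n_k=\lceil\exp(k^{1/3})\rceil$. Compare a measure for which $v_n=n$ with one for which $v_n=n_k$ when $n_k\le n<n_{k+1}$. Both give $\sigma^2(t)\sim t^2\log_2(1/t)$. The series \eqref{eq:series} converges for the first and behaves like $\sum_k1/k$ for the second.
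\end{remark}

\begin{corollary}\label{cor:harmonic}
Let $X$ be nondifferentiable. The harmonic measures of the regions above and below its graph are almost surely mutually singular if \eqref{eq:test} fails, and almost surely not mutually singular if \eqref{eq:test} holds.
\end{corollary}

\begin{proof}
Together with the point at infinity, the graph is a Jordan curve. \citet{bcgj} proved that the two harmonic measures of a Jordan curve are mutually singular if and only if its tangent points form a set of zero length. Here these are the points $(t,X(t))$ at which $X'(t)$ exists in $[-\infty,+\infty]$. If $X$ is steep, their projection on the vertical axis is not null, so their length is positive.

Suppose that $X$ is not steep. The times with a finite derivative form a null set, hence so do their images. The times with an infinite derivative form a null set by the Denjoy--Young--Saks theorem, and their images do so by assumption. Thus both coordinate projections of the set of tangent points are null. This set is covered by countably many Lipschitz curves, so it has zero length.
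\end{proof}

\section{Vertical tangents of the sample paths}\label{sec:tangents}

In this section $X$ is nondifferentiable, that is, $v_n\to\infty$.

\subsection{Decomposition by frequencies}

Put $\lambda(v)=\inf\{x\ge0:\mu([0,x])>v\}$. This nondecreasing function maps Lebesgue measure on $[0,\infty)$ to $\mu$, and $2^n\le\lambda<2^{n+1}$ on $[v_n,v_{n+1})$. Let $B$ be a complex Brownian motion with independent standard real and imaginary parts, and define
\[
B^t_v=\int_0^v e^{i\lambda(w)t}\dd B_w\;,\qquad
Y_n(t)=\im\int_{v_n}^{v_{n+1}}\frac{e^{i\lambda(w)t}}{\lambda(w)}\dd B_w\;.
\]
The integrands have bounded variation, so these integrals are defined pathwise and are smooth in $t$. For each $t$, the process $B^t$ is again a complex Brownian motion. The $Y_n$ are independent and stationary, and
\begin{equation}\label{eq:slope}
Y_n'(t)=\re\big(B^t_{v_{n+1}}-B^t_{v_n}\big)\;.
\end{equation}

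By \eqref{eq:spectral}, the increments of $X$ have the same law as those of $\sum_nY_n$ plus an independent smooth process, which carries the frequencies below $1$. In particular $\sum_nY_n$ has a continuous version. The series then converges almost surely, uniformly on compact sets, by the theorem of \citet{itonisio}. Lemma~\ref{lem:steep} shows that the smooth term has no effect on steepness. We therefore assume from now on that
\[
X=\sum_{n\ge0}Y_n\;,\qquad\text{and write}\qquad X_n=\sum_{m<n}Y_m\;,\quad \F_n=\sigma(B_v,v\le v_n)\;.
\]
By Fernique's theorem and Doob's inequality, $\sup_n\sup_J|X_n|$ is square integrable for every compact interval $J$.

Let $\xi_n(t)$ be the smallest constant such that
\[
|B^t_w-B^t_v|\le\xi_n(t)\Big(\frac{w-v}{s_n^2}\Big)^{1/3}\;,\qquad v_n\le v\le w\le v_{n+1}\;,
\]
with $\xi_n(t)=0$ if $s_n=0$. For fixed $t$ these variables are independent. Each is distributed as $s_n$ times the $1/3$-H\"older seminorm of $B$ on $[0,1]$, and this seminorm has a Gaussian tail.

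\begin{lemma}\label{lem:block}
For all $t,h\in\R$ and $m\ge0$, we have $|Y_m'(t)|\le\xi_m(t)$ and
\[
2^m|Y_m(t+h)|+2^{-m}|Y_m''(t+h)|\le12\,(1+2^m|h|)^{2/3}\,\xi_m(t)\;.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:slope}. Let $k$ be a function on $[v_m,v_{m+1})$ with $|k|\le1$ and total variation at most $x$, where $x\ge1$. Cut the interval into $M=\lceil x\rceil$ equal parts and let $\tilde B$ be the piecewise linear interpolation of $B^t$. The total variation of $\tilde B$ is at most $M^{2/3}\xi_m(t)$. The difference $B^t-\tilde B$ vanishes at the endpoints and is bounded by $M^{-1/3}\xi_m(t)$. Integrating this difference by parts, we get
\[
\Big|\int_{v_m}^{v_{m+1}}k\dd B^t\Big|\le(M^{2/3}+xM^{-1/3})\,\xi_m(t)\le4x^{2/3}\xi_m(t)\;.
\]
Apply this with $x=1+2^m|h|$ to $k=2^m\lambda^{-1}e^{i\lambda h}$ and to $k=2^{-m-1}\lambda e^{i\lambda h}$.
\end{proof}

\subsection{Regular times and a change of measure}\label{sec:regular}

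Fix $n\ge0$ and a deterministic $C^2$ function $g$. For $m\ge n$ set
\[
f_m=g+\sum_{k=n}^{m-1}Y_k\;,\qquad S_m(t)=f_m'(t)\;.
\]
The numerical constant $\varepsilon\in(0,1/10]$ in the next definition is fixed by the lemma that follows it.

\begin{definition}
A time $t$ is \emph{regular up to} $N\ge n$ if $g'(t)>0$ and $\xi_m(t)\le\varepsilon S_m(t)$ for $n\le m<N$.
\end{definition}

\begin{lemma}\label{lem:cone}
The following holds if $\varepsilon$ is small enough. Let $t$ be regular up to $N$. Then, for $n\le k,m\le N$,
\begin{equation}\label{eq:slow}
0<S_k(t)\le2^{|k-m|/6}S_m(t)\;,\qquad |f_N(t)-f_m(t)|\le2^{-m-2}S_m(t)\;.
\end{equation}
If moreover $h\ne0$ satisfies
\begin{equation}\label{eq:base}
|g(t+h)-g(t)-hg'(t)|\le\tfrac14\,(1\wedge2^n|h|)\,|h|\,g'(t)\;,
\end{equation}
then, with $j=N\wedge\min\{m\ge n:2^m|h|\ge1\}$,
\begin{equation}\label{eq:cone}
\tfrac12S_j(t)\le\frac{f_N(t+h)-f_N(t)}{h}\le\tfrac32S_j(t)\;.
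\end{equation}
\end{lemma}

\begin{proof}
We omit the argument $t$. For $n\le m<N$ we have $|S_{m+1}-S_m|\le\xi_m\le S_m/10$, which gives the first part of \eqref{eq:slow}. By Lemma~\ref{lem:block},
\[
|f_N-f_m|\le12\varepsilon\sum_{k=m}^{N-1}2^{-k}S_k\le C\varepsilon2^{-m}S_m\;,
\]
which gives the second.

Write $\Delta f=(f(t+h)-f(t))/h$. Then
\[
\Delta f_N-S_j=(\Delta g-g')+\sum_{m=n}^{j-1}(\Delta Y_m-Y_m')+\sum_{m=j}^{N-1}\Delta Y_m\;.
\]
If $j>n$ then $|h|<2^{1-j}$, and if $j<N$ then $|h|\ge2^{-j}$. By \eqref{eq:base}, the first term is bounded in absolute value by
\[
\tfrac14(1\wedge2^{n-j+1})\,2^{(j-n)/6}S_j\le S_j/3\;.
\]
By Taylor's formula and Lemma~\ref{lem:block}, the terms of the first sum are bounded by $C2^{m-j}\xi_m$. The terms of the second sum are bounded by $C(2^m|h|)^{-1/3}\xi_m\le C2^{(j-m)/3}\xi_m$. Since $\xi_m\le\varepsilon2^{|m-j|/6}S_j$, the two sums contribute at most $C\varepsilon S_j$, and we take $C\varepsilon\le1/6$.
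\end{proof}

When the level of a crossing is chosen according to Lebesgue measure, the crossing is weighted by its slope. We now describe the effect of this weight. Fix $t$ with $b=g'(t)>0$. The process $b+\re(B^t_v-B^t_{v_n})$, $v\ge v_n$, is a Brownian motion whose value at $v_m$ is $S_m(t)$.

Let $\Q_b$ be the law under which this process is instead a three-dimensional Bessel process started at $b$, the imaginary part remaining an independent Brownian motion. The Bessel process is the Doob transform, by the function $x\mapsto x$, of Brownian motion killed at zero. If $t$ is regular up to $N$, the process stays positive on $[v_n,v_N]$. Therefore
\begin{equation}\label{eq:tilt}
\E[S_N(t)\mathbf 1_\Gamma]=b\,\Q_b(\Gamma)
\end{equation}
for every event $\Gamma$ that depends only on the increments of $B^t$ on $[v_n,v_N]$ and implies that $t$ is regular up to $N$.

Realise the Bessel process as the norm of a Brownian motion in $\R^3$. Under $\Q_b$ we then have $\xi_m\le s_m\zeta_m$, where $\zeta_m$ is independent of $S_m$ and is distributed as the $1/3$-H\"older seminorm $\zeta$ of a four-dimensional Brownian motion on $[0,1]$. With $d_m^2=b^2+v_m-v_n$, the Gaussian density in $\R^3$ gives, for all $x\ge0$,
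\begin{align}
\Q_b(S_m\le x)&\le C(x/d_m)^3\;,\label{eq:upper}\\
\Q_b(S_m\le x)&\ge c\,(1\wedge x/d_m)^3\qquad\text{if }v_m-v_n\ge b^2\;.\label{eq:lower}
\end{align}
For \eqref{eq:upper} when $v_m-v_n<b^2$, note that the density is at most $Cb^{-3}$ on the ball of radius $b/2$ about the origin.

\subsection{The convergent case}

\begin{proposition}\label{prop:conv}
If \eqref{eq:series} holds, then almost surely $X$ is steep on every open interval.
\end{proposition}

\begin{proof}
Take $n=0$ and $g(t)=bt$, so that \eqref{eq:base} always holds. By \eqref{eq:upper},
\[
\sum_m\Q_b(\xi_m>\varepsilon S_m)\le C\varepsilon^{-3}\,\E[\zeta^3]\sum_m\frac{s_m^3}{(b^2+v_m-v_0)^{3/2}}\;.
\]
The last series converges by \eqref{eq:series}, and its sum tends to zero as $b\to\infty$. Fix $b$ such that the right hand side is at most $1/2$.

Let $E_N$ be the compact set of times in $[0,1]$ that are regular up to $N$. By \eqref{eq:cone}, $f_N$ is injective on $E_N$. The area formula and \eqref{eq:tilt} yield
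\[
\E[\Leb(f_N(E_N))]=\int_0^1\E[S_N(t)\mathbf 1\{t\in E_N\}]\dd t\ge b/2\;.
\]
All the sets $f_N(E_N)$ lie in one random interval of integrable length. By the reverse Fatou lemma, $L=\limsup_Nf_N(E_N)$ has positive measure with positive probability.

Let $f=g+X$ and $y\in L$. Along a subsequence, $y=f_N(t_N)$ with $t_N\in E_N$ and $t_N\to t$. Thus $f(t)=y$. For $h\ne0$, let $j(h)=\min\{m\ge0:2^m|h|\ge1\}$. By \eqref{eq:slow} and \eqref{eq:cone}, the difference quotient of $f_N$ at $t_N$ is at least $2^{-j(h)/6}b/2$, whatever $N$. In the limit,
\[
\frac{f(t+h)-f(t)}{h}>0\qquad\text{for all }h\ne0\;.
\]
So $t$ is the only solution of $f=y$. By Lemma~\ref{lem:steep}, $f$ and hence $X$ are steep on $\R$ with positive probability.

By stationarity, $X$ is steep on any given open interval with positive probability. By Lemma~\ref{lem:steep}, this event is unchanged when finitely many $Y_m$ are deleted. Kolmogorov's zero-one law, applied to the rational intervals, concludes the proof.
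\end{proof}

\subsection{The divergent case}

We now assume that \eqref{eq:series} fails and fix a compact interval $J=[t_-,t_+]$. The proof has three steps. We first identify a configuration of $X_m$ that a simple level can meet only finitely often. We then show that a nearly linear crossing of $X_n$ leads to this configuration for a fixed proportion of the nearby levels. Finally we show that, if simple levels were not negligible, many of them would have nearly linear crossings for infinitely many $n$.

Let $r_m^2$ be the variance of the stationary process $X-X_m$. Then $r_m>0$ and
\begin{equation}\label{eq:r}
r_m\ge2^{-m-1}s_m\;.
\end{equation}
All the frequencies of this process are at least $2^m$, so the mean of its correlation function over $[0,2^{1-m}]$ is at most $1/2$. Choose $h_m\in(0,2^{1-m}]$ at which the correlation is at most $1/2$. For $K>0$, let $D_m(K)$ be the set of levels $y$ for which there is an interval $[t,t+h_m]\subset J$ with
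\begin{equation}\label{eq:D}
X_m(t)\ge y-Kr_m\qquad\text{and}\qquad X_m(t+h_m)\le y+Kr_m\;.
\end{equation}

\begin{lemma}\label{lem:finite}
Fix $y$ and $K$. Almost surely on the event that $y$ is a simple level of $X$ on $J$, we have $y\in D_m(K)$ for only finitely many $m$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the event that $X(t)>y>X(t')$ for some $t<t'$ in $J$. On $\Gamma$ the level $y$ is not simple. Condition on $\F_m$, suppose that $y\in D_m(K)$, and take $t$ as in \eqref{eq:D}. Put
\[
U=(X-X_m)(t)/r_m\;,\qquad U'=-(X-X_m)(t+h_m)/r_m\;.
\]
The Gaussian variables $U+U'$ and $U-U'$ are independent, with variances at least $1$ and at most $3$ respectively. If $U+U'>2K+1$ and $|U-U'|\le1$, then $U,U'>K$ and $\Gamma$ occurs. Hence $\PP(\Gamma\mid\F_m)$ is bounded below on $\{y\in D_m(K)\}$ by a positive number depending only on $K$. L\'evy's zero-one law gives the result.
\end{proof}

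Let $R_n$ be the set of levels $y=X_n(t_0)$, where $t_0$ is such that
\begin{equation}\label{eq:window}
W=[t_0-3\cdot2^{-n},\,t_0+3\cdot2^{-n}]\subset J\;,\qquad a=X_n'(t_0)>0\;,\qquad\sup_W|X_n''|\le\frac{2^na}{20}\;.
\end{equation}

\begin{lemma}\label{lem:cover}
There are numerical constants $K_*,c>0$ with the following property. Let
\[
\pi_n(y)=\PP\Big(y\in\bigcup_{m\ge n}D_m(K_*)\ \Big|\ \F_n\Big)\;,
\]
in the version obtained by integrating out $Y_n,Y_{n+1},\dots$. If $t_0$ satisfies \eqref{eq:window}, then, with $y=X_n(t_0)$ and $\ell=2^{1-n}a$,
\[
\int_{y-\ell}^{y+\ell}\pi_n(y')\dd y'\ge c\,\ell\;.
\]
\end{lemma}

\begin{proof}
Freeze $g=X_n$, so that $f_m=X_m$ in the notation of Section~\ref{sec:regular}. Let $W_0=[t_0-2^{-n},t_0+2^{-n}]$. By \eqref{eq:window}, we have $|g'(t)-a|\le a/20$ for $t\in W_0$, and \eqref{eq:base} holds whenever $t\in W_0$ and $t+h\in W$.

For constants $K,M\ge1$ to be chosen, put
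\[
T(t)=\inf\{m\ge n:S_m(t)\le Ks_m\}\;.
\]
Let $E$ be the set of $t\in W_0$ such that $T(t)<\infty$, $t$ is regular up to $T(t)$, and
\begin{equation}\label{eq:count}
\#\{m\in[n,T(t)]:S_m(t)\le3Ks_m\}\le M\;.
\end{equation}
We shall estimate the image of $E$ under the map $F(t)=X_{T(t)}(t)$.

\emph{Size of $E$.} Fix $t\in W_0$. Put $b=g'(t)$ and $p_m=(1\wedge s_m/d_m)^3$. Since \eqref{eq:series} fails, $\sum_mp_m=\infty$. Lemma~\ref{lem:bessel} provides $N$ such that $\sum_{m=n}^Np_m\le4$ and $\Q_b(T\le N)\ge c_0$, with $c_0$ numerical. By \eqref{eq:upper} and the independence of $\zeta_m$ and $S_m$,
\[
\sum_{m=n}^N\Q_b(Ks_m<S_m<s_m\zeta_m/\varepsilon)\le C\varepsilon^{-3}\,\E[\zeta^3\mathbf 1\{\zeta>\varepsilon K\}]\;.
\]
Fix $K$ so that this is at most $c_0/4$. Outside the union of these events, $t$ is regular up to $T\wedge N$. Next, \eqref{eq:upper} gives $\sum_{m=n}^N\Q_b(S_m\le3Ks_m)\le CK^3$. By Markov's inequality we can fix $M$ so that more than $M$ of the latter events occur with probability at most $c_0/4$. Thus $\Q_b(t\in E)\ge c_0/2$. Applying \eqref{eq:tilt} to each event $\{t\in E,\ T(t)=m\}$ and summing over $m$, we obtain
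\begin{equation}\label{eq:flux}
\E\Big[\int_ES_{T(t)}(t)\dd t\Big]\ge\frac{c_0}{2}\int_{W_0}g'(t)\dd t\ge\frac{c_0}{4}\,\ell\;.
\end{equation}

\emph{Location of $F(E)$.} Let $t\in E$ and $m=T(t)$. By \eqref{eq:slow},
\[
|F(t)-y|\le|g(t)-g(t_0)|+2^{-n-2}g'(t)\le\ell\;.
\]
Apply \eqref{eq:cone} with $N=m$ and $h=h_m$. Here $t+h_m\in W$ and $j\in\{m-1,m\}$. In view of \eqref{eq:r},
\[
X_m(t+h_m)-X_m(t)\le\tfrac32\,2^{1/6}\,2^{1-m}Ks_m\le7Kr_m\;.
\]
With $K_*=7K$, this shows that
\begin{equation}\label{eq:image}
F(E)\subset[y-\ell,y+\ell]\cap\bigcup_{m\ge n}D_m(K_*)\;.
\end{equation}

\emph{Multiplicity of $F$.} Suppose that $F(t)=F(t')$ for distinct $t,t'\in E$, with $m=T(t)\le T(t')$. Both times are regular up to $m$. Let $j$ be the index in \eqref{eq:cone} for $N=m$ and $|h|=|t-t'|$. By \eqref{eq:cone} and \eqref{eq:slow},
\[
0<\tfrac12|h|S_j(t')\le|X_m(t)-X_m(t')|=|X_{T(t')}(t')-X_m(t')|\le2^{-m-2}S_m(t')\;.
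\]
In particular $T(t)\ne T(t')$. If $j<m$, then $|h|S_j(t')\ge2^{-j}S_j(t')\ge2^{-m}S_m(t')$, which contradicts the display. So $j=m$. Applying \eqref{eq:cone} to the same difference quotient at $t$ and at $t'$, we find
\[
S_m(t')\le3S_m(t)\le3Ks_m\;.
\]
Now take any finite set of points of $E$ with a common image, and let $t'$ be the one with the largest value of $T$. Their values of $T$ are distinct and are all counted in \eqref{eq:count} for $t'$. Hence $F$ takes each value at most $M$ times.

The area formula on the sets $E\cap\{T=m\}$ now gives $\int_ES_{T(t)}(t)\dd t\le M\Leb(F(E))$. Together with \eqref{eq:flux}, \eqref{eq:image} and Fubini's theorem, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:R}
For $\PP\otimes\Leb$-almost every $(\omega,y)$ such that $y$ is a simple level of $X$ on $J$, we have $y\in R_n$ for only finitely many $n$.
\end{lemma}

\begin{proof}
Let $\Lambda=\limsup_mD_m(K_*)$. For $k\le n$,
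\[
\PP(y\in\Lambda\mid\F_n)\le\pi_n(y)\le\PP\Big(y\in\bigcup_{m\ge k}D_m(K_*)\ \Big|\ \F_n\Big)\;.
\]
By L\'evy's zero-one law, $\pi_n(y)\to\mathbf 1_\Lambda(y)$ almost surely for each $y$. Put $\pi_k^*=\sup_{n\ge k}\pi_n$. For almost every $(\omega,y)$, the level $y$ is a Lebesgue point of every $\pi_k^*$ and $\pi_k^*(y)\to\mathbf 1_\Lambda(y)$.

Suppose that such a $y$ belongs to infinitely many $R_n$. The corresponding lengths $\ell$ in Lemma~\ref{lem:cover} are at most $3(X_n(t_0+2^{-n})-X_n(t_0))$. They tend to zero because $X_n\to X$ uniformly on $J$. That lemma therefore gives $\pi_k^*(y)\ge c/2$ for all $k$, so $y\in\Lambda$. By Lemma~\ref{lem:finite}, almost no simple level lies in $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:div}
If \eqref{eq:series} fails, then almost surely $X$ is not steep on $\R$.
\end{proposition}

\begin{proof}
Let $A$ be the set of $(\omega,y)$ such that $y$ is a simple level of $X$ on $J$, and let $\tau$ denote the crossing time on $A$. By Lemma~\ref{lem:steep} and the symmetry of $X$, it suffices to prove that $A$ is null for $\PP\otimes\Leb$. Its measure is at most $\E|X(t_+)-X(t_-)|$. Suppose that it is positive, and let $\nu$ be the normalised restriction of $\PP\otimes\Leb$ to $A$. The $\omega$-marginal of $\nu$ has a square integrable density with respect to $\PP$. We shall contradict Lemma~\ref{lem:R}.

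\emph{The second derivative near $\tau$.} Put
\[
\kappa_m(t)=2^{-m}s_m^{-1}\sup_{|h|\le5\cdot2^{-m}}|Y_m''(t+h)|\;,\qquad z_m=\int\kappa_m(\tau)\dd\nu\;,
\]
where terms with $s_m=0$ are set to zero. Take a grid of $O(2^N)$ points in $J$ with mesh at most $2^{-N}$. Let $H_N$ be the maximum of $\sum_{m<N}\xi_m(t')/s_m$ over the points $t'$ of this grid. By Lemma~\ref{lem:block}, $\sum_{m<N}\kappa_m(t)\le CH_N$ for all $t\in J$. Independence and the Gaussian tails give $\E[e^{H_N}]\le e^{O(N)}$, whence $\E[H_N^2]=O(N^2)$. By the Cauchy--Schwarz inequality there is $C_1>0$, depending on $J$ and $\nu$, such that
\[
\sum_{m<N}z_m\le C_1N\;,\qquad N\ge1\;.
\]
Let $w_n=\sum_{m<n}2^ms_mz_m$. We claim that
\begin{equation}\label{eq:good}
w_n\le2C_1\,2^ns_n\qquad\text{for infinitely many }n\;.
\end{equation}
Otherwise $w_{n+1}\le w_n(1+z_n/(2C_1))$ for all large $n$, so that $w_n=O(e^{n/2})$ and then $2^ns_n=O(e^{n/2})$. Since $\sqrt e<2$, this contradicts $\sum_ns_n^2=\infty$.

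For $n$ as in \eqref{eq:good}, Markov's inequality and \eqref{eq:r} show that, with $\nu$-probability at least $1/2$,
\begin{equation}\label{eq:curv}
\sup_{|h|\le5\cdot2^{-n}}|X_n''(\tau+h)|\le2w_n\le8C_1\,4^nr_n\;.
\end{equation}

\emph{The crossing of $X_n$.} Let $K\ge352\,C_1$, and let $\tau_n$ be the first solution of $X_n=y$ in $J$. On $A$, uniform convergence shows that $\tau_n$ exists for large $n$ and tends to $\tau$. Let $A_n$ be the set of $(\omega,y)$ such that $\tau_n$ exists, is at distance at least $3\cdot2^{-n}$ from the endpoints of $J$, and $y\notin D_n(K)$. By Lemma~\ref{lem:finite}, $\nu(A_n)\to1$.

On $A_n$, condition \eqref{eq:D} fails for $t=\tau_n$ and for $t=\tau_n-h_n$. Hence
\begin{equation}\label{eq:fast}
X_n(\tau_n+h_n)>y+Kr_n\;,\qquad X_n(\tau_n-h_n)<y-Kr_n\;.
\end{equation}
On $A\cap A_n$, the inequality $|\tau-\tau_n|>h_n$ therefore forces $|X-X_n|>Kr_n$ at one of the two times $\tau_n\pm h_n$. For fixed $y$, these times and the event $A_n$ are $\F_n$-measurable, while $X-X_n$ is independent of $\F_n$. Moreover $|y|\le\sup_J|X_n|$ on $A_n$. Consequently
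\[
(\PP\otimes\Leb)\big(A\cap A_n\cap\{|\tau-\tau_n|>h_n\}\big)\le Ce^{-K^2/2}\,\E\Big[\sup_m\sup_J|X_m|\Big]\;.
\]
We fix $K$ so large that the set on the left has $\nu$-probability at most $1/8$ for every $n$.

\emph{Conclusion.} For infinitely many $n$, with $\nu$-probability at least $1/4$, the event $A_n$, the bound $|\tau-\tau_n|\le h_n$ and \eqref{eq:curv} hold together. The bound \eqref{eq:curv} then applies on $[\tau_n-3\cdot2^{-n},\tau_n+3\cdot2^{-n}]$. By \eqref{eq:fast} and the mean value theorem,
\[
X_n'(\tau_n)\ge\frac{Kr_n}{h_n}-8C_1\,4^nr_nh_n\ge\Big(\frac K2-16\,C_1\Big)2^nr_n\ge160\,C_1\,2^nr_n\;.
\]
Thus $t_0=\tau_n$ satisfies \eqref{eq:window}, and $y\in R_n$. It follows that $y\in R_n$ infinitely often on a set of $\nu$-probability at least $1/4$. This contradicts Lemma~\ref{lem:R}.
\end{proof}

\appendix

\section{The two forms of the test}

\begin{lemma}\label{lem:forms}
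If $\mu\ne0$, then \eqref{eq:test} and \eqref{eq:series} are equivalent.
\end{lemma}

\begin{proof}
Here constants may depend on $\mu$, and $n$ is large. By \eqref{eq:spectral},
\[
\eta(t):=4\sigma^2(t)-\sigma^2(2t)=\int\frac{16\sin^4(\lambda t/2)}{\lambda^2}\,\mu(\mathrm d\lambda)\;.
\]
Let $I_n=[2^{-n-1},2^{-n}]$ and $U_n=4^n\int_{[2^n,\infty)}\lambda^{-2}\mu(\mathrm d\lambda)$, so that $U_n\ge s_n^2/4$. On $I_n$ we have $\sigma^2\le C4^{-n}(v_n+U_n)$. For $\lambda\ge2^n$, the mean of $\sin^4(\lambda t/2)$ over $I_n$ is bounded below. Hence the mean of $\eta$ over $I_n$ is at least $c4^{-n}U_n$. By Jensen's inequality,
\[
\int_{I_n}\Big(\frac{\eta(t)}{\sigma^2(t)}\Big)^{3/2}\frac{\dd t}{t}\ge c\Big(\frac{U_n}{v_n+U_n}\Big)^{3/2}\ge c\,q_n^{3/2}\;.
\]
So \eqref{eq:test} implies \eqref{eq:series}.

Conversely, \eqref{eq:series} gives $v_{m+1}/v_m\to1$, and hence $v_{m+1}\le C2^{|m-n|}v_n$ for all $m$. On $I_n$ we have
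\[
\sigma^2(t)\ge c\,t^2v_n\;,\qquad\eta(t)\le Ct^2\Big(4^{-n}+\sum_m4^{-|m-n|}s_m^2\Big)\;.
\]
Therefore $\eta/\sigma^2\le C4^{-n}+C\sum_m2^{-|m-n|}q_m$ on $I_n$. By Young's convolution inequality the right hand side belongs to $\ell^{3/2}$, which proves \eqref{eq:test}.
\end{proof}

\section{A lemma on the Bessel process}

We use the notation of Section~\ref{sec:regular}, and $p_m=(1\wedge s_m/d_m)^3$.

\begin{lemma}\label{lem:bessel}
There is a numerical constant $c_0>0$ with the following property. If $\sum_mp_m=\infty$, then for some $N\ge n$,
\[
\sum_{m=n}^Np_m\le4\qquad\text{and}\qquad\Q_b(S_m\le s_m\text{ for some }m\in[n,N])\ge c_0\;.
\]
\end{lemma}

\begin{proof}
Let $n_1>n$ be the first index with $v_{n_1}-v_n\ge b^2$. Since $\sum_{m=n}^{n_1-2}s_m^2<b^2$, we have $\sum_{m=n}^{n_1-1}p_m\le2$. Let $N$ be the first index with $\sum_{m=n_1}^Np_m\ge1$. This sum is at most $2$, which gives the first claim.

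If $p_N=1$, the second claim follows from \eqref{eq:lower}. Otherwise $p_m=(s_m/d_m)^3$ for all $m\in[n_1,N]$. Let $V$ be the number of $m\in[n_1,N]$ with $S_m\le s_m$. Indices with $s_m=0$ do not contribute and are discarded. By \eqref{eq:upper} and \eqref{eq:lower}, the mean of $V$ under $\Q_b$ lies between two numerical constants. It remains to bound its second moment.

For $m<k$, put $\Delta_{mk}=\Delta_{km}=v_{k+1}-v_m$. Given $S_m$, the probability that $S_k\le s_k$ is at most $1\wedge Cs_k^3(v_k-v_m)^{-3/2}\le Cs_k^3\Delta_{mk}^{-3/2}$. Hence
\begin{equation}\label{eq:pair1}
\Q_b(S_m\le s_m,\ S_k\le s_k)\le Cp_m\,s_k^3\,\Delta_{mk}^{-3/2}\;.
\end{equation}
Since $p_ms_k^3=p_ks_m^3(d_k/d_m)^3$ and $d_k^3\le C(d_m^3+\Delta_{mk}^{3/2})$, we also have
\begin{equation}\label{eq:pair2}
\Q_b(S_m\le s_m,\ S_k\le s_k)\le Cp_k\,s_m^3\,\Delta_{mk}^{-3/2}+Cp_mp_k\;.
\end{equation}
We use \eqref{eq:pair1} if $s_k\le s_m$ and \eqref{eq:pair2} otherwise. For a fixed index $i$, comparison with an integral on each side of $i$ gives
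\[
\sum_{l\ne i:\ s_l\le s_i}s_l^3\,\Delta_{il}^{-3/2}\le s_i\sum_{l\ne i}s_l^2\,\Delta_{il}^{-3/2}\le2s_i\int_{s_i^2}^\infty x^{-3/2}\dd x=4\;.
\]
The second moment of $V$ is therefore at most $C\sum p_m+C(\sum p_m)^2\le C$, the sums being over $[n_1,N]$. The Cauchy--Schwarz inequality yields $\Q_b(V\ge1)\ge c_0$.
\end{proof}

\end{document}
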